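\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{$\vee$-systems and Belyi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical coordinates of any regular irreducible $\vee$-system of rank at least three, real or complex, are linear combinations of logarithms of algebraic functions. For positive rational weights, suitably scaled, their exponentials are the roots of a polynomial which defines a many-dimensional Belyi map. Conversely, every such polynomial produces a flat Dunkl connection. The same results hold for the Dunkl systems of Couwenberg, Heckman and Looijenga. As a by-product, the multiplicative part of Dubrovin's almost duality extends from Coxeter groups to all real irreducible $\vee$-systems of rank at least three with rational weights.
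\end{abstract}
\maketitle

\section{Introduction}

The $\vee$-systems were introduced by Veselov \cite{V} to describe the logarithmic solutions of the generalised WDVV equations. For root systems the origin of these solutions is known: they are almost dual, in Dubrovin's sense \cite{D}, to polynomial Frobenius manifolds. The families $\A_n(c)$ and $\mathfrak B_n(c)$ of Chalykh and Veselov \cite{CV} showed that the class is much wider. Feigin and Veselov \cite{FV1} explained many examples by restricting the duality to Coxeter discriminant strata. In this paper we ask what lies behind an \emph{arbitrary} $\vee$-system.

Our first result says that in rank $n\ge3$ there is always an algebraic structure behind it. The canonical coordinates $u_1,\dots,u_n$ are a priori abelian integrals on an $n$-fold cover of the space. We prove that these integrals are elementary (Theorem \ref{th1}). When the weights are positive and rational, the functions $e^{u_i}$ become, after a rescaling, the roots of a polynomial $\Delta(x,t)$. Its coefficients define a finite map $\C^n\to\C^n$, branched only over the polynomials with a zero or a multiple root (Theorem \ref{th2}). Both statements fail in rank two.

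Our second result is a converse (Theorem \ref{th3}). Any polynomial of this kind whose constant term is a product of linear forms gives a pencil of flat Dunkl connections, although its definition involves no metric and no flatness condition. This yields a description of the real $\vee$-systems purely in terms of branched coverings (Proposition \ref{real}).

Such maps were known in examples, as the Lyashko--Looijenga maps of reflection groups \cite{He,Be} and of Hurwitz spaces; see \cite{AL} for related superpotentials. The closest general results are due to de Borbon, Panov and Veselov \cite{BPV}, who proved that real $\vee$-systems are simplicial, and to de Borbon and Veselov \cite{BV}, who proved finiteness and projective rigidity theorems for them. Those proofs rely on positivity. We use the hard Lefschetz theorem instead, which allows us to treat complex $\vee$-systems and the Dunkl systems of \cite{CHL} at the same time.

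We should say what is not done here. We do not obtain the list of all $\vee$-systems, we do not settle the freeness conjecture of \cite{FV2}, and we exclude the complex systems for which certain sums of weights vanish.

\section{Generalised WDVV equations and Dunkl systems}

Let $V=\C^n$ and let $\A\subset V^*$ be a finite set of pairwise non-collinear covectors. Write $H_\alpha=\ker\alpha$ and $V^\circ=V\setminus\bigcup H_\alpha$. Suppose that a non-zero vector $\alpha^\vee\in V$ is attached to each $\alpha\in\A$, and put
$$P_\alpha=\alpha^\vee\otimes\alpha,\qquad a_\alpha=\alpha(\alpha^\vee),\qquad \omega=\sum_{\alpha\in\A}P_\alpha\, d\log\alpha .$$
The numbers $a_\alpha$ are the \emph{weights}. A \emph{plane} is a two-dimensional subspace $\Pi\subset V^*$ spanned by elements of $\A$. It is \emph{double} if it contains exactly two of them and \emph{multiple} otherwise. Put $P_\Pi=\sum_{\alpha\in\Pi}P_\alpha$.

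\smallskip
{\bf Definition.} {\it These data form a Dunkl system if
\begin{equation}\label{dunkl}
\sum_{\alpha}P_\alpha=h\,\mathrm{Id},\quad h\neq0,\qquad [P_\alpha,P_\Pi]=0\quad\text{for all }\alpha\in\Pi .
\end{equation}
The system is irreducible if the $P_\alpha$ have no common invariant subspace other than $0$ and $V$.}
\smallskip

The $\vee$-systems are the Dunkl systems in which $\alpha^\vee$ is dual to $\alpha$ under a non-degenerate symmetric form. If a positive Hermitian form is used instead, we get the systems of \cite{CHL}, which we call \emph{unitary}. Real $\vee$-systems belong to both classes. For the general notion compare \cite{AF}. In both classes irreducibility has its usual meaning, namely that the non-orthogonality graph of $\A$ is connected. To \emph{rescale} a system is to multiply all the $P_\alpha$ by one constant.

The commutation relations in \eqref{dunkl} are equivalent to $\omega\wedge\omega=0$ (see \cite{CHL,FV2}), and hence to the flatness of $d-\kappa\omega$ for all $\kappa$. They also say that the commutative product
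\begin{equation}\label{star}
\xi*\eta=\omega(\xi)\eta=\sum_\alpha\frac{\alpha(\xi)\alpha(\eta)}{\alpha(x)}\,\alpha^\vee,\qquad x\in V^\circ,
\end{equation}
is associative. Its unit is $x/h$. For a $\vee$-system the associativity is the WDVV equation for $\sum\alpha(x)^2\log\alpha(x)^2$.

Where the product is semisimple, $\omega=\sum\theta_i\pi_i$ with rank one projectors $\pi_i$ and linearly independent forms $\theta_i$. Since $\tr(\pi_j\,d\pi_i)=0$, we have $d\theta_i=\tr(d\pi_i\wedge\omega)=0$. Thus locally $\theta_i=du_i$, and the $u_i$ are the \emph{canonical coordinates}.

We record some consequences of \eqref{dunkl}, letting operators act on $V^*$ by transposition. Every $\alpha\in\Pi$ is an eigenvector of $P_\Pi$. Therefore
\begin{equation}\label{planes}
\begin{array}{ll}
P_\Pi|_\Pi=\frac12\sum_{\alpha\in\Pi}a_\alpha\cdot\mathrm{Id}&\text{if $\Pi$ is multiple},\\[2pt]
\alpha(\beta^\vee)=\beta(\alpha^\vee)=0&\text{if $\Pi=\langle\alpha,\beta\rangle$ is double}.
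\end{array}
\end{equation}
A \emph{flat} is an intersection $F\ne0,V$ of some of the $H_\alpha$. The operator $P_F=\sum_{H_\alpha\supset F}P_\alpha$ commutes with each of its summands, as one sees by grouping the terms into planes. So the annihilator of $F$ is spanned by eigenvectors $\alpha\in\A$ of $P_F$. Taking traces, we find that an eigenvalue $\mu$ which has multiplicity $r$ on this annihilator satisfies
\begin{equation}\label{mu}
r\mu=\sum a_\alpha ,
\end{equation}
where the sum is over the $\alpha$ in the corresponding eigenspace.

We call the system \emph{regular} if all these eigenvalues are non-zero. Then each $P_F$ is diagonalisable and $\ker P_F=F$. By \eqref{mu}, a system is regular whenever no non-empty sum of distinct $a_\alpha$ vanishes. In particular, all systems with positive weights are regular, including all real $\vee$-systems and all unitary systems.

The condition $n\geq3$ enters through the next statement. It is modelled on \cite[Section 6.4]{BV}, with Hirzebruch's inequality in place of Melchior's.

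\begin{prop}\label{zero}
Let $\A$ carry an irreducible Dunkl system with $n\ge3$. Suppose that vectors $v_\alpha\in H_\alpha$ satisfy
\begin{equation}\label{rel}
\sum_{\alpha\in\Pi}w(v_\alpha)\,\alpha=0\qquad\text{for every plane $\Pi$ and all }w\in\Pi .
\end{equation}
Then all $v_\alpha$ vanish.
\end{prop}

\begin{proof}
As a function on $\Pi\ni\alpha$, the vector $v_\alpha$ equals $c_\alpha\det(\alpha,\cdot)$. So \eqref{rel} reads $\sum c_\alpha\,\alpha\otimes\alpha=0$. Any three of these squares are independent. Hence the number of $\alpha\in\Pi$ with $v_\alpha|_\Pi\neq0$ is either zero or at least four.

Assume that some $v_\alpha\ne0$. Since $\A$ spans $V^*$, this number is positive for some plane $\Pi_0$. The plane $\Pi_0$ is not invariant, so $\beta(\gamma^\vee)\ne0$ for some $\beta\in\Pi_0$ and $\gamma\notin\Pi_0$. By \eqref{planes} the plane $\langle\beta,\gamma\rangle$ contains a third covector $\gamma'\in\A$. Put
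$$E=\Pi_0+\C\gamma,\qquad S=\{\alpha\in\A\cap E:\ v_\alpha|_E\neq0\},$$
so that $|S|\ge4$. If a plane $\Pi\subset E$ contains $\alpha\in S$ and at most three elements of $S$ in all, then $\Pi=\ker v_\alpha|_E$. Thus each $\alpha\in S$ lies in at most one such plane.

If $S\subset\Pi_0$, this forces $\langle\alpha,\gamma\rangle=\langle\alpha,\gamma'\rangle$ for every $\alpha\in S$. That is possible only for $\alpha=\beta$, a contradiction.

So $S$ is a non-collinear set of points in $\PP(E)$. If $t_k$ is the number of lines containing exactly $k$ of them, we have shown that $2t_2+3t_3\le|S|$. If all the points but one are collinear, then $t_2=|S|-1$. Otherwise Hirzebruch's inequality \cite{Hi} gives $t_2+t_3\ge|S|$. Both cases are impossible.
\end{proof}

\section{The spectral cover}

In this section and the next, the system is regular and irreducible, and $n\ge3$.

Let $Y$ be obtained from $\PP(V)$ by blowing up all the $\PP(F)$ in order of increasing dimension \cite{DP}. It is a smooth rational projective variety. The complement of $Y^\circ=\PP(V^\circ)$ is a normal crossing divisor whose components $D_F$ map onto $\PP(F)$. Several $D_F$ meet exactly when the flats form a chain, and the divisor of $\alpha$ is $\sum_{F\subset H_\alpha}D_F$.

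We write $\OO(1)$ for the pull-back of the hyperplane bundle and regard $x$ as a section of $V\otimes\OO(1)$. A local trivialisation of $\OO(1)$ turns $x$ into a map to $V\setminus0$. The pull-back $x^*\omega$ is then a logarithmic form with residue $P_F$ along $D_F$. Replacing $x$ by $gx$ adds the scalar form $h\,d\log g$ to it.

Let $\B$ be the coherent sheaf of holomorphic $\End V$-valued functions on $Y$ which commute with $\omega$. The value of $x^*\omega$ on any logarithmic vector field is a local section of $\B$. In particular, if $s_F$ is a local coordinate defining $D_F$, then $x^*\omega(s_F\partial_{s_F})$ is a section of $\B$ equal to $P_F$ on $D_F$.

\begin{prop}\label{comm}
The sheaf $\B$ is commutative, and the product \eqref{star} is generically semisimple. The map $\Psi\mapsto\Psi x$ identifies $\B$ with the kernel of
\begin{equation}\label{res}
V\otimes\OO(1)\longrightarrow\bigoplus_F (V/F)\otimes\OO_{D_F}(1).
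\end{equation}
\end{prop}

\begin{proof}
In a commutative unital algebra, an operator commuting with all multiplications is the multiplication by its value on the unit. Applying this over $Y^\circ$, we see that $\B$ is commutative and that $\Psi$ is determined by $\Psi x$.

Along $D_F$ the matrix $\Psi$ commutes with $P_F$. So it preserves $\ker P_F=F$, and $\Psi x\in F$ there. Conversely, if $\theta$ lies in the kernel of \eqref{res}, then all the ratios $\alpha(\theta)/\alpha(x)$ are holomorphic. Hence $\Psi=h^{-1}\sum\frac{\alpha(\theta)}{\alpha(x)}P_\alpha$ is a section of $\B$, and $\Psi x=\theta$.

Finally, take a complete flag of flats $F_k$, $\dim F_k=k$, and the point where the $D_{F_k}$ meet. The $P_{F_k}$ are values of sections of $\B$ at this point. They have a common eigenbasis $e_j$ with $P_{F_k}e_j=0$ exactly for $j\le k$. A general linear combination of these sections therefore has simple spectrum at this point and near it.
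\end{proof}

The key fact about $\B$ is the following vanishing statement.

\begin{prop}\label{van}
$H^1(Y,\B)=0$.
\end{prop}

\begin{proof}
Consider the forms $\eta=\sum\dot P_\alpha\,d\log\alpha$ with constant coefficients such that
$$\sum\dot P_\alpha=0,\qquad \omega\wedge\eta+\eta\wedge\omega=0,\qquad \dot P_\alpha=[g_\alpha,P_\alpha]\ \text{ for some }g_\alpha\in\End V .$$
Let $T$ be the space of these forms modulo the forms $[g,\omega]$ with $g\in\End V$. It carries the bilinear form
$$\Omega(\eta,\eta')=\sum_\alpha\tr(g_\alpha\dot P'_\alpha).$$
We shall prove three statements:
\begin{enumerate}
\item $\Omega$ is non-degenerate;
\item $H^1(Y,\B)$ embeds in $T$ as an isotropic subspace;
\item $T$ embeds in $H^1(Y,\B)$.
\end{enumerate}
By (2) and (3) the whole of $T$ is isotropic. So $T=0$ by (1), and the proposition follows.

\smallskip
(1) The monodromy of $d-\kappa\omega$ along a loop around $H_\alpha$ is $1+2\pi i\kappa P_\alpha+O(\kappa^2)$. By Burnside's theorem the $P_\alpha$ generate $\End V$, so the monodromy is irreducible for small $\kappa\ne0$. Its adjoint local system $\mathcal L$ is therefore semisimple. It descends to $Y^\circ$, where it is given by $\nabla=d-\kappa\operatorname{ad}\omega$. Take $\kappa$ so small that the residues of $\nabla$ on $Y$ have no non-zero integer eigenvalues.

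By Deligne's theorem \cite{De}, $H^*(Y^\circ,\mathcal L)$ is the hypercohomology of the logarithmic de Rham complex of $\nabla$ on $Y$. Since $H^1(Y,\OO)=0$, the group $H^1(Y^\circ,\mathcal L)$ is computed by global logarithmic forms. These are the forms $\sum\dot P_\alpha\, d\log\alpha$ with $\sum\dot P_\alpha=0$. The intersection cohomology $IH^1(\PP(V),\mathcal L)$ consists of the classes which vanish on a small loop around a general point of each hyperplane. For $\eta$ this condition means $\dot P_\alpha\in[\End V,P_\alpha]$. Thus $IH^1(\PP(V),\mathcal L)=T$.

The hard Lefschetz theorem holds for the intersection cohomology of a projective manifold with coefficients in any semisimple local system on a Zariski open subset (Mochizuki \cite{Mo}). So the $(n-2)$-nd power of the hyperplane class maps $IH^1$ isomorphically onto $IH^{2n-3}$. The trace form makes $\mathcal L$ self-dual. By Poincar\'e duality, restricting two classes of $T$ to a general line and taking their cup product gives a non-degenerate pairing.

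Up to a constant, this cup product is $\sum_\alpha\operatorname{Res}\tr(G_\alpha\eta')$, where $G_\alpha$ is a holomorphic solution of $\nabla G_\alpha=\eta$ near the point $\alpha=0$ of the line. At this point $[\kappa G_\alpha,P_\alpha]=\dot P_\alpha$. So the pairing is a non-zero multiple of $\Omega$.

\smallskip
(2) This is the familiar isotropy of isospectral flows. Since $H^1(Y,\OO)=0$, a \v Cech cocycle in $\B$ can be written as $b_{kl}=g_k-g_l$ with holomorphic matrices $g_k$. Then $\eta=[g_k,\omega]$ is a global logarithmic form and defines an element of $T$. If $\eta=[g,\omega]$ with constant $g$, then $g_k-g\in\B$ and the cocycle is trivial.

For a second cocycle we have $\tr(b_{kl}[g'_k,\omega])=0$. So $\tr(g_k\eta')$ is a globally defined form. The sum of its residues on a general line is $\Omega(\eta,\eta')$, which is therefore zero.

\smallskip
(3) Given $\eta$, the operators $P_\alpha^\varepsilon=P_\alpha+\varepsilon\dot P_\alpha$ satisfy \eqref{dunkl} over $\C[\varepsilon]/\varepsilon^2$, and each is conjugate to $P_\alpha$. Let $e_F$ be the spectral projector of $P^\varepsilon_F$ which deforms the projector onto $\ker P_F=F$. Its image $F^\varepsilon$ is a first order deformation of $F$, given by a linear map $\phi_F:F\to V/F$.

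If $F\subset F'$, then $P_F^\varepsilon$ and $P^\varepsilon_{F'}$ commute. So $e_F(1-e_{F'})$ is an idempotent which vanishes modulo $\varepsilon$, and hence is zero. This means that $F^\varepsilon\subset F'^\varepsilon$. Consequently, for every chain of flats the maps $\phi_F$ are induced by a single endomorphism of $V$. In other words, $(\phi_F)$ is a global section of the image sheaf of \eqref{res}. Its coboundary defines a linear map $T\to H^1(Y,\B)$.

Suppose that this coboundary vanishes. Then all the $\phi_F$ come from one element of $H^0(Y,V\otimes\OO(1))=\End V$. After a conjugation we may assume that all $\phi_F=0$. The kernels and traces of the $P_\alpha^\varepsilon$ are then independent of $\varepsilon$, so $\dot P_\alpha=v_\alpha\otimes\alpha$ with $v_\alpha\in H_\alpha$. The relations \eqref{planes} hold for the $P^\varepsilon_\alpha$ by the same argument as before, and their $\varepsilon$-part is \eqref{rel}. Proposition \ref{zero} gives $\eta=0$.
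\end{proof}

Let $\pi:X\to Y$ be the analytic spectrum of $\B$. It compactifies the projectivised spectral cover of the product \eqref{star}, in the sense of \cite{He}. Since $\B$ is torsion free and generically semisimple, $X$ is a reduced compact complex space. A dense Zariski open part of it is an unramified $n$-fold cover, whose sheets correspond to the forms $du_i$.

Global sections of $\B$ are constant matrices commuting with all $P_\alpha$, so $H^0(X,\OO)=\C$. By Proposition \ref{van}, $H^1(X,\OO)=0$. The exponential sequence now shows that
\begin{equation}\label{top}
H^1(X,\mathbb Z)=0,\qquad c_1:\operatorname{Pic}X\to H^2(X,\mathbb Z)\ \text{ is injective}.
\end{equation}

\section{Canonical coordinates}

Near a point $y\in Y$ the sheaf $\B$ splits into factors, one for each $\xi\in\pi^{-1}(y)$. Let $\epsilon_\xi$ be the corresponding idempotents; they are non-zero holomorphic projectors in $V$. The value at $\xi$ of a section $\Psi$ of $\B$ is the only eigenvalue of $\Psi(y)$ on the image of $\epsilon_\xi(y)$.

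If $y\in D_F$, the diagonalisable operator $P_F$ therefore acts on this image as a scalar $\mu_F(\xi)$. The function $\mu_F$ is continuous on $\pi^{-1}(D_F)$ and takes finitely many values. So the Cartier divisor $\pi^*D_F$ is a disjoint union of Cartier divisors $D$, on each of which $\mu_F$ has a constant value $\mu_D$. Below, $D$ runs over these divisors for all $F$. By \eqref{mu}, the $\mu_D$ lie in the $\mathbb Q$-span of the weights, and so does $h=\frac1n\sum a_\alpha$.

\begin{theorem}\label{th1}
Consider a regular irreducible Dunkl system of rank $n\ge3$. There are a basis $t_1,\dots,t_r$ of the $\mathbb Q$-span of the weights, and homogeneous rational matrix functions $\U^{(1)},\dots,\U^{(r)}$ on $V$, with the following properties. The $\U^{(j)}$ are regular and invertible on $V^\circ$ and commute with $\omega$. Their eigenvalues $U^{(j)}_i$ give the canonical coordinates:
\begin{equation}\label{logs}
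u_i=\sum_{j=1}^r t_j\log U_i^{(j)},\qquad i=1,\dots,n .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\xi\in X$ over $y$ and trivialise $\OO(1)$ near $y$. The form
$$\epsilon_\xi\Big(x^*\omega-\sum_{D_F\ni y}\mu_F(\xi)\,d\log s_F\Big)$$
has no residues, so it is holomorphic. Its coefficients commute with $\omega$, so they are holomorphic functions on $X$. Thus we obtain near $\xi$ a holomorphic form $\lambda=\sum p_m\,dy_m$. On the sheet corresponding to $du_i$ it equals $x^*du_i-\sum\mu_F(\xi)\,d\log s_F$. In particular, $\lambda$ is closed on a dense open set.

Such a form has a continuous local primitive, even if $X$ is not normal. This is the standard existence of a generating function for a singular Lagrangian variety \cite[Chapter 3]{He}. Indeed, by Whitney's condition (a), $d\lambda$ vanishes on every stratum of a Whitney stratification. By Stokes' theorem, the integrals of $\lambda$ along subanalytic paths in a contractible neighbourhood of $\xi$ then depend only on the end points.

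Take a sufficiently fine cover of $X$. Let $f_k$ be these primitives, $s_{k,D}$ the local equations of $D$, and $x_k$ the local representatives of $x$, with $x_l=g_{kl}x_k$. On an overlap the continuous function
$$c_{kl}=f_l-f_k+\sum_D\mu_D\log\frac{s_{l,D}}{s_{k,D}}-h\log g_{kl}$$
has zero differential outside a nowhere dense analytic subset, so it is locally constant. Taking its \v Cech coboundary we get
\begin{equation}\label{chern}
\sum_D\mu_D\,c_1(D)=h\,c_1(\pi^*\OO(1))\qquad\text{in }H^2(X,\C).
\end{equation}

Choose a basis $t_j$ and write $\mu_D=\sum_j t_j\mu_D^j$ and $h=\sum_j t_jh^j$. Chern classes are rational, so \eqref{chern} holds separately for each collection $(\mu^j_D,h^j)$. After dividing the $t_j$ by a suitable positive integer, these collections are integral and the relations hold in $H^2(X,\mathbb Z)$. By \eqref{top}, there is a meromorphic section $U^{(j)}$ of $\pi^*\OO(h^j)$ with divisor $\sum\mu_D^jD$. Equivalently, it is a rational matrix function $\U^{(j)}$, homogeneous of degree $h^j$, which commutes with $\omega$ and is regular and invertible on $V^\circ$.

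In the expression
$$f_k+\sum_D\mu_D\log s_{k,D}-\sum_jt_j\log U^{(j)}(x_k)$$
the singular terms cancel, and we may choose a continuous branch of it. These branches differ by constants on overlaps. Since $H^1(X,\C)=0$, they can be glued, after adding constants, into a continuous function on $X$ which is holomorphic on a dense Zariski open set. As $X$ is compact, this function is constant. This proves \eqref{logs}.
\end{proof}

\section{Belyi polynomials}

Consider a polynomial
$$\Delta(x,t)=t^n-\sigma_1(x)t^{n-1}+\dots+(-1)^n\sigma_n(x)=\prod_{i=1}^n(t-U_i(x)),$$
where $\sigma_k$ is a homogeneous polynomial on $V$ of degree $kh$, for a positive integer $h$. Put $\sigma=(\sigma_1,\dots,\sigma_n):V\to\C^n$, and let $\delta(x)$ be the discriminant of $\Delta$ in $t$.

\smallskip
{\bf Definition.} {\it We call $\Delta$ a Belyi polynomial if
\begin{enumerate}
\item[(B1)] the map $\sigma$ is finite, that is, $\sigma^{-1}(0)=0$;
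\item[(B2)] $\sigma$ is a local isomorphism wherever $\sigma_n\delta\ne0$;
\item[(B3)] $\delta$ has no simple irreducible factors;
\item[(B4)] $\sigma_n$ is a product of linear forms.
\end{enumerate}}
\smallskip

For $n=2$ this says that $\sigma_1^2/4\sigma_2$ is a Belyi function on $\PP^1$ with no unramified points over $0$ and $1$.

\begin{theorem}\label{th2}
Consider an irreducible Dunkl system of rank $n\ge3$ with positive rational weights. After a positive rescaling, there is a Belyi polynomial with $\sigma_n=\mathrm{const}\prod\alpha^{a_\alpha}$ such that $\log U_1,\dots,\log U_n$ are canonical coordinates of the system.
\end{theorem}

\begin{proof}
In Theorem \ref{th1} we have $r=1$, and we may take $t_1>0$. Rescale so that $t_1=1$. The section $U=U^{(1)}$ then has the divisor $\sum\mu_DD$, which is effective by \eqref{mu}. So $\U=\U^{(1)}$ is a matrix of homogeneous polynomials of degree $h$. Put $\Delta=\det(t-\U)$.

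The identity $d\log\sigma_n=\sum du_i=\tr\omega$ gives the formula for $\sigma_n$, and hence (B4).

Let $x\neq0$, and let $y\in Y$ lie over the line $\C x$. Choose $\xi$ over $y$ with $\epsilon_\xi(y)x\ne0$. For every $D_F\ni y$ we have $P_Fx=0$, so $\mu_F(\xi)=0$. Thus $U$ does not vanish at $\xi$, and $\U(x)$ has a non-zero eigenvalue. This is (B1).

If $\sigma_n\delta\ne0$ at $x$, then $x\in V^\circ$ and $\omega$ commutes with a matrix with simple spectrum. So the product is semisimple at $x$, and the forms $dU_i=U_i\,du_i$ are independent. This is (B2).

By finiteness, $\sigma$ maps each component of $\delta=0$ onto the discriminant hypersurface. So a general point of such a component lies in $V^\circ$, and exactly two roots, say $U_1$ and $U_2$, coincide there. If the component were simple, $(U_1-U_2)^2$ would be a local coordinate and $d(U_1-U_2)$ would be unbounded. But the $du_i$ are eigenvalues of $\omega$, so they are locally bounded on $V^\circ$. This proves (B3).
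\end{proof}

Three cases of this theorem are familiar (compare \cite{D,FV1}). For a Coxeter system with all weights equal to $2$, the number $h$ is the Coxeter number, and $\Delta$ is the discriminant of the group with its top invariant shifted by $t$. For the systems $\A_n(c)$ and $\mathfrak B_n(c)$ of \cite{CV} with positive integer parameters, the $U_i$ are the non-zero critical values of
$$\prod_{j=1}^{n+1}(z-x_j)^{c_j}\qquad\text{and}\qquad z^{c_0}\prod_{j=1}^n(z-x_j^2)^{c_j}$$
respectively.

We turn to the converse.

\begin{theorem}\label{th3}
Let $\Delta$ be a Belyi polynomial with $\sigma_n=\mathrm{const}\prod_{\alpha\in\A}\alpha^{a_\alpha}$, and let $n\ge3$. Then $u_i=\log U_i$ are canonical coordinates of a Dunkl system with covectors $\A$ and weights $a_\alpha$.
\end{theorem}

\begin{proof}
On the set $\sigma_n\delta\neq0$ define $\omega=\sum du_i\,\pi_i$, where $\pi_i=\partial_{u_i}\otimes du_i$. This matrix form is single-valued and invariant under dilations. It satisfies $\omega\wedge\omega=0$ and $\omega(x)=h\,\mathrm{Id}$. We must show that it equals $\sum P_\alpha\, d\log\alpha$ with constant $P_\alpha=\alpha^\vee\otimes\alpha$ of trace $a_\alpha$.

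By (B1) and (B2), near a general point of a component of $\sigma_n\delta=0$ the map $\sigma$ has the form $(z_1^m,z_2,\dots,z_n)$. On a component of $\delta=0$ we may therefore choose coordinates with
\begin{equation}\label{I2}
u_{1,2}=z_2\pm z_1^{m/2},\qquad u_k=z_k\quad(k\ge3),
\end{equation}
and $m\ge2$ by (B3). For the product $\xi*\eta=\omega(\xi)\eta$ the field $\partial_2$ is the unit of the first two-dimensional block, and $\partial_1*\partial_1=\frac{m^2}4z_1^{m-2}\partial_2$. So $\omega$ is holomorphic there. By Hartogs' theorem it is holomorphic on $V^\circ$.

Near a general point of $H_\alpha$ we may take
\begin{equation}\label{wall}
U_1=z_1^{a_\alpha},\qquad u_k=z_k\quad(k\geq2).
\end{equation}
So $\omega$ has a logarithmic pole along $H_\alpha$ with residue $\alpha^\vee\otimes\alpha$, where $\alpha(\alpha^\vee)=a_\alpha$. At this stage $\alpha^\vee$ is a vector function on $H_\alpha$, homogeneous of degree zero and holomorphic away from the other hyperplanes.

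We claim that $\alpha^\vee$ is also holomorphic at a general point $x_0$ of any flat $F\subset H_\alpha$ of codimension two. The image $\sigma(F)$ has codimension two. Suppose that $t=0$ were a simple root of $\Delta(x_0,t)$. Then the branch divisor would have normal crossings at $\sigma(x_0)$, with $\sigma_n=0$ as a single branch. The germ of $\sigma$ would be dominated by a Kummer cover, and the preimage of this branch would be irreducible. But at least two hyperplanes pass through $x_0$. So two roots $U_1,U_2$ vanish at $x_0$, and by dimension the others are distinct and non-zero.

Use $p=U_1+U_2$, $q=U_1U_2$ and $U_3,\dots,U_n$ as coordinates near $\sigma(x_0)$. The branch divisor is the product of the curve $q(p^2-4q)=0$ with a ball. A normal finite cover is determined by its unramified part. Hence the germ $(V,x_0)$ is the product of this ball with a surface germ $S$ covering the $(p,q)$-plane, and $S$ must be smooth. Accordingly, $\omega$ is the direct sum of a holomorphic form and a form $\omega_S$ on $S$.

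After passing to a power of $\tau$, the action $(p,q)\mapsto(\tau p,\tau^2q)$ lifts to $S$. The lift is linear in suitable coordinates and has positive weights. The hyperplanes through $F$ correspond to the components of $q=0$ in $S$, which are smooth, invariant and pairwise transversal. There are two possibilities.

1) There are at least three components. Then the two weights are equal and the components are straight lines. The form $\omega_S$ is invariant under dilations, so its residues are constant along these lines.

2) There are two components. Take their weighted homogeneous equations as coordinates $z_1,z_2$, and write
$$du_1\wedge du_2=J\,d\log z_1\wedge d\log z_2 .$$
By \eqref{I2} and \eqref{wall}, the function $J^2$ is holomorphic and vanishes to order $m-2$ on each component of $p^2=4q$. It is also invariant, and hence constant. So all $m=2$, and $U_1,U_2$ are holomorphic on $S$. They have no common factor and their product is a monomial. Thus, up to order and constant factors, they are powers of $z_1$ and $z_2$. Again the residues of $\omega_S$ are constant.

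This proves the claim. By Hartogs' theorem $\alpha^\vee$ is holomorphic on all of $H_\alpha$, and being of degree zero it is constant. The form $\omega-\sum\alpha^\vee\otimes\alpha\,d\log\alpha$ is now holomorphic on $V$. Its coefficients are homogeneous of degree $-1$, so it vanishes.
\end{proof}

It remains to recognise the real $\vee$-systems among the Dunkl systems obtained in this way. The trace argument below is that of de Borbon, Panov and Veselov \cite{BP,BPV}.

\begin{prop}\label{real}
The system of Theorem \ref{th3} is unitary and irreducible if and only if
\begin{equation}\label{stab}
\sum_{\alpha\in E}a_\alpha<h\dim E\qquad\text{for every subspace }0\ne E\subsetneq V^* .
\end{equation}
If in addition the covectors are real, it is a real $\vee$-system.
\end{prop}

\begin{proof}
In a unitary system, $\sum_{\alpha\in E}P_\alpha\le h\,\mathrm{Id}$ and this sum has rank at most $\dim E$. Taking the trace gives \eqref{stab}, since equality would make the system reducible.

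Conversely, assume \eqref{stab}. By the Kempf--Ness theorem (see \cite{BP,BPV}) there is a positive Hermitian form, unique up to a factor, for which $\sum Q_\alpha=h\,\mathrm{Id}$. Here $Q_\alpha$ is $a_\alpha$ times the orthogonal projector with kernel $H_\alpha$. If $n_\alpha$ is the number of planes containing $\alpha$, then
$$nh^2=\sum_\Pi\tr Q_\Pi^2-\sum_\alpha(n_\alpha-1)a_\alpha^2 ,$$
and the same identity holds for the $P_\alpha$.

Since $Q_\Pi$ is Hermitian of rank two, \eqref{planes} gives $\tr Q_\Pi^2\ge\frac12(\tr Q_\Pi)^2=\tr P_\Pi^2$ for a multiple plane. For a double plane it gives $\tr Q_\Pi^2\ge a_\alpha^2+a_\beta^2=\tr P_\Pi^2$. So equality holds everywhere, which means that the $Q_\alpha$ form a unitary system. It is irreducible by \eqref{stab}. The differences $P_\alpha-Q_\alpha=v_\alpha\otimes\alpha$ satisfy \eqref{rel}, so they vanish by Proposition \ref{zero}. If the covectors are real, the Hermitian form is real by uniqueness.
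\end{proof}

By \cite{BPV}, the normalised weights of the real irreducible $\vee$-systems on a given arrangement fill the relative interior of a rational polytope, so rational weights are dense. Thus \emph{a real arrangement of rank $n\geq3$ carries an irreducible real $\vee$-system if and only if it is the zero set of the constant term of a Belyi polynomial satisfying \eqref{stab}.}

The proof of Theorem \ref{th3} also gives a strong restriction on subsystems. Any two-dimensional spanning set of real covectors is a $\vee$-system. However, case 1) shows that for a multiple plane $\Pi$ of a system as in Theorem \ref{th2}, the points $\alpha=0$, $\alpha\in\Pi$, of the projective line are the poles of a Belyi function $p^2/4q$, with orders proportional to the weights. For given weights only countably many configurations have this property. In particular, Theorem \ref{th2} is false for $n=2$.

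\section{Relation to Dubrovin's almost duality}

Dubrovin \cite{D} obtains the logarithmic product of a Coxeter system from a polynomial product $\circ$ with Euler field $\mathcal E$ by the formula
\begin{equation}\label{dual}
\xi*\eta=\mathcal E^{-1}\circ\xi\circ\eta .
\end{equation}
This formula turns out to be general.

\begin{prop}
For a system as in Theorem \ref{th2}, rescaled as there, the formula $\xi\circ\eta=\U(\xi*\eta)$ defines a commutative associative product on $V$ whose structure constants are homogeneous polynomials of degree $h-1$. Its canonical coordinates are the $U_i$, its Euler field is $\mathcal E=x/h$, and \eqref{dual} holds. Moreover, $\Delta(x,t)=\det(t-\mathcal E\circ)$.
\end{prop}

\begin{proof}
We have $\xi\circ\eta=\sum dU_i(\xi)\,dU_i(\eta)\,\partial_{U_i}$ and $x/h=\sum U_i\partial_{U_i}$. So $\mathcal E\circ=\U$, and all the formulas follow. The product is holomorphic on $V^\circ$. In the coordinates \eqref{wall} its first summand is $dU_1\otimes dz_1\otimes\partial_{z_1}$, so it is also holomorphic at general points of the hyperplanes. Being homogeneous, it is polynomial.
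\end{proof}

We do not claim that $\circ$ has a flat invariant metric, so in general this is a duality of $F$-manifolds rather than of Frobenius manifolds.

The map $\sigma$ is the Lyashko--Looijenga map of $\circ$. Off the hypersurface $\sigma_n\delta=0$ it is a covering, of degree $n!\,h^n$, of the space of $n$-element subsets of $\C^*$. The fundamental group of that space is the Artin group of type $B_n$. The covering determines $V$ as a normalisation, together with its Euler field, and hence the linear structure and the system itself. Every irreducible system of rank $n\geq3$ with positive rational weights is therefore encoded by a subgroup of finite index in this Artin group, just as a Belyi function is encoded by its dessin.

\end{document}
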